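\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leg}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\len}{length}

\begin{document}

\title[On geodesics of saddle surfaces in normed spaces]
{On geodesics of saddle surfaces \\ in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Burago and Ivanov: on a smooth
saddle surface in a Minkowski space of any dimension, every geodesic
segment is shortest among the $C^0$-close curves joining its endpoints.
The proof rests on one observation: in a family of geodesics, the pairing
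between the variation of momentum and the variation of position, both
taken in the ambient space, is a non-decreasing function of time.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
Burago and Ivanov in \cite{BI}, which says that saddle surfaces in normed
spaces have no conjugate points. In a Euclidean space this is a
consequence of nonpositive curvature. For general norms no such intrinsic
explanation is available, because a small piece of any Finsler surface is
isometric to a saddle surface in some 4-dimensional normed space
\cite[Theorem~1.4]{BI}. We show that the classical proof of the
Cartan--Hadamard theorem works nevertheless, once all derivatives are
taken in the ambient space.

Let us fix the terminology and state the result. A norm $\Phi$ on a finite
dimensional vector space $V$ is a \textit{Minkowski norm} if, away from
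the origin, $\Phi^2$ is smooth (that is, $C^\infty$) and has positive
definite second derivative. A \textit{surface} in $V$ is a smooth
immersion $S\colon M\to V$ of a two-dimensional manifold without boundary.
The length of a curve $c$ in $M$ is the $\Phi$-length of $S\circ c$.
\textit{Geodesics} are the unit-speed solutions of the Euler--Lagrange
equation of the energy $\frac12\int\Phi^2(dS(\dot c))$. This is a smooth
non-degenerate second order equation, and its solutions have constant
speed and depend smoothly on the initial data, see e.g.\ \cite{BCS}.

\begin{df}
\label{d-saddle}
A surface $S\colon M\to V$ is \textit{saddle} if for every $x\in M$ and
every linear function $\xi\colon V\to\R$ vanishing on the tangent plane
$dS(T_xM)$, the Hessian of $\xi\circ S$ at its critical point $x$ is
indefinite or degenerate.
\end{df}

For any Euclidean structure on $V$, these Hessians are precisely the
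second fundamental forms of $S$ with respect to normal vectors. So this is
the definition used in~\cite{BI}.

\begin{theorem}[Burago and Ivanov {\cite[Theorem~1.2]{BI}}]
\label{t-main}
Suppose that $S\colon M\to V$ is a saddle surface in a finite dimensional
space with a Minkowski norm, and $\gamma\colon[a,b]\to M$ is a geodesic.
Then
$$
 \len(c)\ge\len(\gamma)
$$
for every curve $c$ from $\gamma(a)$ to $\gamma(b)$ that is sufficiently
$C^0$-close to~$\gamma$.
\end{theorem}

The proof also shows that equality holds only for reparameterizations
of~$\gamma$. If $\gamma$ has no self-intersections, it is enough to assume
that $c$ lies in a small neighborhood of the image of~$\gamma$.

The only earlier proof known to us is the one in \cite[Section~2]{BI}
(the same authors treat polyhedral surfaces in \cite{BI13}). It slices the
surface by hyperplanes normal to $\gamma$, shows in specially adapted
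coordinates that the resulting implicit function calibrates $\gamma$ up to
an error of order higher than two, and then perturbs this function to
absorb the error. The proof below needs none of these steps, and it
involves neither dual norms nor error terms. We consider the geodesics
issuing from one point, differentiate the geodesic equation once, and
obtain a monotone quantity that prevents these geodesics from focusing.

\begin{remark}
Several ingredients are borrowed. The linear algebra in
\eqref{e-saddle}, with the second derivative of $\frac12\Phi^2$ serving as
a scalar product, is the closing step of the computation in
\cite[Section~2.4]{BI}, where it is applied to a different family of
curves. Lemma \ref{l-field} is the classical argument of Gauss and
Weierstrass with a field of extremals. Quadratic forms that increase along
a linearized flow are a standard tool in dynamics, see Lewowicz \cite{Lew}
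and Wojtkowski \cite{Woj}. What we add is the observation that the ambient
space supplies such a form for every saddle surface and every Minkowski
norm (Lemma \ref{l-monotone}).
\end{remark}

The proof occupies Section \ref{sec-proof}. It uses only the inverse
function theorem and the properties of the geodesic equation listed above.

\section{Geodesics issuing from a point}
\label{sec-proof}

In this section we prove Theorem \ref{t-main}. We include $\gamma$ in a
fan of geodesics, reduce the theorem to the assertion that the fan does
not focus, and then verify this assertion.

\subsection{Preliminaries and notation}

We write $\langle\xi,w\rangle$ for the value of a co-vector $\xi\in V^*$
on a vector $w\in V$, and $\Leg(v)=\frac12 d\Phi^2(v)\in V^*$ for the
Legendre transform of a vector $v\ne0$. If $\Phi(v)=1$, then
$\Leg(v)=d\Phi(v)$, so homogeneity and the triangle inequality give
\begin{equation}
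\label{e-support}
 \langle\Leg(v),v\rangle=1,\qquad
 \langle\Leg(v),w\rangle\le\Phi(w)\quad\text{for all } w\in V .
\end{equation}
Since the unit ball is strictly convex, the inequality is strict unless
$w$ is a nonnegative multiple of~$v$.

The \textit{momentum} of a geodesic $x(t)$ in $M$ is the co-vector
$p=\Leg(dS(\dot x))\in V^*$. In local coordinates on $M$, the derivatives
of the Lagrangian $\frac12\Phi^2(dS(\dot x))$ with respect to $\dot x^i$
and $x^i$ are $\langle p,\pd_iS\rangle$ and
$\langle p,\frac d{dt}\pd_iS\rangle$, respectively. Hence the
Euler--Lagrange equation reads $\langle\dot p,\pd_iS\rangle=0$ for
$i=1,2$. In other words,
\begin{equation}
\label{e-geodesic}
 \dot p(t)\ \text{ vanishes on the tangent plane }\ dS(T_{x(t)}M).
\end{equation}

\subsection{The construction}

Extend $\gamma$ slightly beyond its endpoints and shift the parameter so
that $a>0$ and $\gamma$ is defined on a neighborhood of $[0,b]$. Choose a
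smooth curve $v(s)$ of unit vectors in $T_{\gamma(0)}M$ with
$v(0)=\dot\gamma(0)$ and $v'(0)\ne0$. Let $t\mapsto\sigma(t,s)$ be the
geodesic that leaves $\gamma(0)$ at time $0$ with velocity $v(s)$. For a
small $\ep>0$, this defines a smooth map
$$
 \sigma\colon(-\ep,b+\ep)\times(-\ep,\ep)\to M,
 \qquad \sigma(t,0)=\gamma(t).
$$
Denoting partial derivatives by subscripts, set
$$
 r=S\circ\sigma,\qquad p=\Leg(r_t).
$$
These maps take values in the fixed vector spaces $V$ and $V^*$. The
vector $r_s$ is tangent to the surface, so by \eqref{e-geodesic}
\begin{equation}
\label{e-orth}
 \langle p_t,r_s\rangle=0 .
\end{equation}
Therefore
$\pd_t\langle p,r_s\rangle=\langle p,r_{ts}\rangle
=\frac12\pd_s\Phi^2(r_t)=0$.
Since $r_s=0$ for $t=0$, this and \eqref{e-support} yield the Gauss lemma:
\begin{equation}
\label{e-gauss}
 \langle p,r_t\rangle=1,\qquad \langle p,r_s\rangle=0
 \qquad\text{for all } (t,s).
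\end{equation}

\begin{lemma}
\label{l-field}
If $r_s(t,0)\ne0$ for all $t\in[a,b]$, then the conclusion of
Theorem~\ref{t-main} holds for~$\gamma$.
\end{lemma}

\begin{proof}
By \eqref{e-gauss}, the vectors $r_t$ and $r_s$ are linearly independent
wherever $r_s\ne0$. Thus $\sigma$ is a local diffeomorphism at every point
of $[a,b]\times\{0\}$.

Recall that a local diffeomorphism which is injective on a compact set is
injective on a neighborhood of that set. Hence the map
$(\tau,t,s)\mapsto(\tau,\sigma(t,s))$ sends a neighborhood of the segment
$\{(\tau,\tau,0):\tau\in[a,b]\}$ diffeomorphically onto a neighborhood of
the graph of $\gamma$ in $\R\times M$. The latter neighborhood contains
the graph of every curve $c\colon[a,b]\to M$ sufficiently $C^0$-close
to~$\gamma$. If $c$ has the same endpoints as $\gamma$, the inverse
diffeomorphism represents it in the form
$$
 c(\tau)=\sigma(t(\tau),s(\tau)),
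$$
where the plane curve $(t(\tau),s(\tau))$ runs from $(a,0)$ to $(b,0)$.
(If $\gamma$ is injective, one can invert $\sigma$ itself, and then $c$
only has to lie near the image of~$\gamma$.)

We may assume that $c$ has finite length and, after a reparameterization,
that $c$ and the plane curve are Lipschitz. By \eqref{e-support} and
\eqref{e-gauss},
$$
 \len(c)=\int\Phi(\dot t\,r_t+\dot s\,r_s)\,d\tau
 \ge\int\langle p,\dot t\,r_t+\dot s\,r_s\rangle\,d\tau
 =\int\dot t\,d\tau=b-a ,
$$
and $b-a=\len(\gamma)$. Equality forces $\dot s=0$ and $\dot t\ge0$ almost
everywhere, in which case $c$ is a reparameterization of~$\gamma$.
\end{proof}

\subsubsection*{Euclidean case}
It remains to show that the Jacobi field $r_s(t,0)$ has no zeros for
$t>0$. In a Euclidean space, the textbook reason is that nonpositive
curvature makes $\frac12|r_s|^2$ a convex function of $t$, cf.\
\cite[Chapter~7]{doC}. That is, its derivative $r_{ts}\cdot r_s$ is
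non-decreasing. This derivative can be written as
$\langle p_s,r_s\rangle$, and in this form the statement is true for every
Minkowski norm.

\subsection{Computations}

Let $Q=\frac12d^2\Phi^2(r_t)$. This is a scalar product on $V$ depending
on $(t,s)$, and the chain rule gives
\begin{equation}
\label{e-chain}
 p_t=Q(r_{tt},\cdot\,),\qquad p_s=Q(r_{ts},\cdot\,).
\end{equation}

\begin{lemma}
\label{l-monotone}
At every point $(t,s)$,
$$
 \pd_t\langle p_s,r_s\rangle=Q(r_{ts},r_{ts})-Q(r_{tt},r_{ss})\ge0 .
$$
\end{lemma}

\begin{proof}
Differentiating \eqref{e-orth} in $s$, we get
$\langle p_{ts},r_s\rangle=-\langle p_t,r_{ss}\rangle$. Hence
$$
 \pd_t\langle p_s,r_s\rangle
 =\langle p_s,r_{ts}\rangle-\langle p_t,r_{ss}\rangle ,
$$
which is the required identity by \eqref{e-chain}.

To prove the inequality, fix $(t,s)$ and let
$\xi=p_t(t,s)=Q(r_{tt},\cdot\,)$. By \eqref{e-geodesic}, $\sigma(t,s)$ is
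a critical point of $\xi\circ S$, and by Definition \ref{d-saddle} the
Hessian of $\xi\circ S$ there has nonpositive determinant. The Hessian of
$\xi\circ r$ at $(t,s)$ is the pull-back of this Hessian by $d\sigma$, so
its determinant is nonpositive too, whether or not $d\sigma$ is
invertible. Its entries are $\langle\xi,r_{tt}\rangle$,
$\langle\xi,r_{ts}\rangle$ and $\langle\xi,r_{ss}\rangle$. Therefore
\begin{equation}
\label{e-saddle}
 Q(r_{tt},r_{tt})\,Q(r_{tt},r_{ss})\le Q(r_{tt},r_{ts})^2
 \le Q(r_{tt},r_{tt})\,Q(r_{ts},r_{ts}),
\end{equation}
where the second step is the Cauchy--Schwarz inequality. If $r_{tt}\ne0$,
division by $Q(r_{tt},r_{tt})$ gives
$Q(r_{tt},r_{ss})\le Q(r_{ts},r_{ts})$. If $r_{tt}=0$, this inequality is
obvious.
\end{proof}

Now let $m(t)=\langle p_s(t,0),r_s(t,0)\rangle$. Since $r(0,s)$ is
constant and $r_t(0,s)=dS(v(s))$, at the point $(0,0)$ we have
$r_s=r_{ss}=0$ and $r_{ts}=dS(v'(0))\ne0$. Thus $m(0)=0$, and
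Lemma \ref{l-monotone} shows that $m'(0)>0$ and that $m$ is
non-decreasing. Consequently $m(t)>0$, and in particular $r_s(t,0)\ne0$,
for all $t\in(0,b]$. As $a>0$, Lemma \ref{l-field} applies, and
Theorem \ref{t-main} is proved. \qed

\begin{remark}
The function $m$ has a simple meaning. Differentiating the second identity
of \eqref{e-gauss} in $s$ shows that $m=-\langle p,r_{ss}\rangle$ at
$s=0$. So the inequality $m>0$ says that the wave front $s\mapsto r(t,s)$
bends backwards from the affine hyperplane $r(t,0)+\ker p(t,0)$ tangent to
it. This convexity, which a saddle surface preserves as the front
advances, refers to the affine structure of~$V$. This is why the argument
needs no sign condition on any intrinsic curvature, in agreement with
\cite[Theorem~1.4]{BI}.
\end{remark}

\end{document}
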